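\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ai}{\ensuremath{A_{\infty}}}
\newcommand{\li}{\ensuremath{L_{\infty}}}
\newcommand{\gf}{\mathbb{K}}
\newcommand{\gl}[2]{\mathfrak{gl}_{#1}(#2)}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\AI}{A_{\mathrm{I}}}
\newcommand{\AII}{A_{\mathrm{II}}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\QME}{\mathrm{QME}}

\begin{document}

\title{Large $N$ quantization and the converse to the quantized Loday-Quillen-Tsygan theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

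\begin{abstract}
A noncommutative Batalin-Vilkovisky quantization of a cyclic $\ai$-algebra $A$ yields a quantization of the gauge theory $\gl{N}{A}$ at every rank $N$. Ginot, Gwilliam, Hamilton and Zeinalian proved a partial converse, which extends a given noncommutative quantization by one loop order. We show that the full converse is false, and we find the statement that replaces it. If $\gl{N}{A}$ can be quantized for infinitely many $N$, with no relation assumed between the ranks, then the quantum master equation has a single multi-trace solution whose coefficients are rational functions of $N$.

We construct two unital Calabi-Yau algebras of dimension three that are quantizable to all orders at every rank, but have no noncommutative quantization at two loops. For the first, poles in $N$ cannot be avoided. For the second, the quantum corrections can be chosen independent of $N$.
\end{abstract}

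\maketitle

\section{Introduction}

Gauge theories with structure group $GL_N$ come in families indexed by the rank, and it is natural to try to quantize a whole family at once. Ginot, Gwilliam, Hamilton and Zeinalian \cite{GGHZ} gave a mechanism for doing so in the Batalin-Vilkovisky (BV) formalism. They quantized the Loday-Quillen-Tsygan (LQT) map of a cyclic $\ai$-algebra $A$, so that one solution of a noncommutative master equation produces quantizations of all the cyclic $\li$-algebras $\gl{N}{A}$. The purpose of this paper is to decide whether such a solution must exist whenever all the $\gl{N}{A}$ can be quantized.

The answer can be put in two ways. In physical terms, a family of gauge theories may be free of anomalies at every rank while the corresponding open string theory has an anomaly at two loops. In algebraic terms, quantization at large rank is governed by the target of a localization of the noncommutative BV algebra, in which the parameter that records the rank ranges over a field of rational functions. The localization cannot be omitted.

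The noncommutative master equation grew out of Kontsevich's symplectic geometry \cite{Kon} and was developed by Barannikov \cite{Bar} and Hamilton \cite{HamQME}. Braun and Lazarev \cite{BL} studied the lifting problem on the commutative side. Since \cite{GGHZ}, Hamilton \cite{HamRG,HamBV} has carried the large $N$ correspondence over to effective field theory. He shows there that a given noncommutative interaction satisfies the master equation if and only if all of its rank $N$ images do. Ulmer \cite{Ul1,Ul2} has extended the quantized LQT map to categories and related it to open-closed string field theory. The converse statements in \cite{GGHZ,HamBV} begin with a noncommutative action and test it at each rank. We begin with unrelated quantizations at the various ranks.

\subsection{What should a converse say?}

Let $A$ be a cyclic $\ai$-algebra whose pairing is odd. Noncommutative quantizations are built one level at a time, the level being the loop order. The result on simultaneous quantization in \cite{GGHZ} is as follows.

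\begin{theorem}[{\cite[Theorem 7.3]{GGHZ}}] \label{thm_GGHZ}
A level $k$ noncommutative quantization of $A$ extends to level $k+1$ if and only if, for every $N\geq 1$, the level $k$ invariant quantization of $\gl{N}{A}$ that it induces extends to level $k+1$.
\end{theorem}

The hypothesis concerns only the induced quantizations. A gauge theory can often escape an obstruction through a different choice at a lower level, so the theorem leaves open the following question.

\begin{quote}
\emph{If $\gl{N}{A}$ admits a quantization for every $N\geq 1$, does $A$ admit a noncommutative quantization?}
\end{quote}

\subsection{Rational dependence on the rank}

Write $\nu$ for a variable standing for the rank. A \emph{rational quantization} of $A$ is a multi-trace solution
\[ S=\tilde m+\sum_{\ell,k\geq 1}\hbar^\ell S_{\ell,k} \]
of the quantum master equation with coefficients in $\gf(\nu)$. Here $\tilde m$ is the classical action and $S_{\ell,k}$ is a combination of products of $k$ traces. As we recall in Section \ref{sec_BV}, a noncommutative quantization amounts to a rational quantization with two further properties:
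\begin{itemize}
\item[(P)] \emph{Polynomiality}: the coefficients lie in $\gf[\nu]$.
\item[(G)] \emph{Genus expansion}: the coefficients of $S_{\ell,k}$, expanded at $\nu=\infty$, lie in $\nu^{\ell+1-k}\gf[[\nu^{-2}]]$.
\end{itemize}
To speak of approximate solutions, we give each field order $1$ and $\hbar$ order $2$; see Definition \ref{def_quant}. Our first result is a converse that assumes no noncommutative data.

\begin{theorem} \label{thm_rational}
For a cyclic $\ai$-algebra $A$ with odd pairing, the following are equivalent.
\begin{enumerate}
\item $A$ has a rational quantization.
\item For each $n$, $\gl{N}{A}$ is quantizable to order $n$ for all but finitely many $N$.
\item For each $n$, $\gl{N}{A}$ is quantizable to order $n$ for infinitely many $N$.
\end{enumerate}
Moreover, for each $n$ and all sufficiently large $N$, every invariant quantization of $\gl{N}{A}$ agrees to order $n$ with the value at $\nu=N$ of a rational quantization.
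\end{theorem}

In particular, if infinitely many of the $\gl{N}{A}$ are quantizable, then $A$ has a rational quantization. The exceptional ranks in (2) may depend on $n$, and we do not claim that a rational quantization can be evaluated to all orders at a given rank. The proof combines two familiar ideas: the master equation is linear in the half-density $e^{S/\hbar}$ (cf. \cite{Sch,Sev}), and invariant theory can be interpolated in the rank (cf. \cite{Del}).

\subsection{Two counterexamples}

Our main theorem answers the question in the negative. It shows that neither (P) nor (G) can be added to the conclusion of Theorem \ref{thm_rational}, even when the other one can.

\begin{theorem} \label{thm_main}
Over any field of characteristic zero there are unital, minimal, cyclic $\ai$-algebras $\AI$ and $\AII$, of dimensions $38$ and $50$ and with pairings of degree $-3$, that have the following properties.
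\begin{enumerate}
\item $\AI$ has a rational quantization that satisfies \textup{(G)} and has coefficients in $\gf[\nu^{-1}]$. It has none that satisfies \textup{(P)}, even modulo $\hbar^3$.
\item $\AII$ has a rational quantization whose coefficients are independent of $\nu$. It has none that satisfies both \textup{(P)} and \textup{(G)}, even modulo $\hbar^3$.
\end{enumerate}
Consequently $\gl{N}{\AI}$ and $\gl{N}{\AII}$ have invariant quantizations to all orders for every $N\geq 1$, but neither algebra has a noncommutative quantization of level two.
\end{theorem}

By the case $k=0$ of Theorem \ref{thm_GGHZ}, level two is the earliest level at which this can happen. The quantizations that we construct have degree zero for a $\mathbb{Z}$-grading. The nonexistence statements hold for arbitrary $\mathbb{Z}/2$-graded quantizations.

One ingredient in the construction is due to Efimov. To disprove a degeneration conjecture of Kontsevich, he found an $\ai$-bimodule over two truncated polynomial algebras whose higher operations have nonzero supertrace \cite[Section 5]{Ef}. For us, such a bimodule is a matter field with a double-trace anomaly at one loop. We cancel this anomaly against a potential, using a scaling vector field. The cancellation leaves an anomaly at two loops, which the gauge theories can remove and the noncommutative theory cannot.

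\subsection{Layout of the paper}

Section \ref{sec_BV} recalls the BV algebra of multi-trace functionals and compares the notions of quantization. Theorem \ref{thm_rational} is proved in Section \ref{sec_rational}. In Section \ref{sec_examples} we construct the two algebras and write down their quantizations. Section \ref{sec_cocycles} computes the few coefficients of brackets and cobrackets of cyclic cocycles that we need. Section \ref{sec_obstruction} uses them to finish the proof of Theorem \ref{thm_main}.

\subsection{Notation and conventions}

The ground field $\gf$ has characteristic zero. Cyclic $\ai$-algebras are finite-dimensional and uncurved, and \emph{minimal} means that $m_1=0$. Gradings are cohomological, commutators are graded, and a sign $\pm$ left unspecified is a Koszul sign whose value will not matter. For an algebra $B$ we put $B_\natural=B/[B,B]$. All spaces of functionals are completed with respect to the number of letters.

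\section{The Batalin-Vilkovisky formalism for multi-trace functionals} \label{sec_BV}

This section collects what we need from \cite{GGHZ}, in a form that allows the coefficients to depend rationally on the rank.

\subsection{Traces and the LQT maps}

Fix a cyclic $\ai$-algebra $A$ with odd pairing, and a homogeneous basis of $(\Sigma A)^*$, whose elements we call \emph{letters}. A cyclic word $(v_1\cdots v_n)$ in the letters is called a \emph{trace}. Let $\cH$ be the completed span of the nonempty traces, and let $\cO$ be its completed symmetric algebra. For a $\gf[\nu]$-algebra $\mathsf{k}$, we write $\cO_{\mathsf{k}}$ for the space of possibly infinite $\mathsf{k}$-linear combinations of products of traces. The empty trace is identified with $\nu$.

The inverse pairing on letters defines a bracket and a cobracket:
\begin{align*}
\{(v_1\cdots v_m),(v'_1\cdots v'_n)\}&=\sum_{i,j}\pm\langle v_i,v'_j\rangle\,(v_{i+1}\cdots v_{i-1}v'_{j+1}\cdots v'_{j-1}),\\
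\nabla(v_1\cdots v_n)&=\sum_{i<j}\pm\langle v_i,v_j\rangle\,(v_{i+1}\cdots v_{j-1})(v_{j+1}\cdots v_{i-1}).
\end{align*}
Extend the bracket by the Leibniz rule and $\nabla$ as a derivation. Let $\delta$ be the second order operator that vanishes on $\cH$ and satisfies $\delta(uu')=\{u,u'\}$ for $u,u'\in\cH$. Both $\nabla$ and $\delta$ are derivations of the bracket, and $\Delta=\nabla+\delta$ makes $\cO_{\mathsf{k}}$ a BV algebra. Our signs are those of \cite{GGHZ}:
\begin{gather*}
\Delta(fg)=(\Delta f)g+(-1)^{|f|}f\Delta g+\{f,g\},\qquad \{f,g\}=(-1)^{|f||g|}\{g,f\},\\
\{fg,h\}=(-1)^{|f|}f\{g,h\}+(-1)^{|g||h|}\{f,h\}g.
\end{gather*}

The $\ai$-structure is an even element $\tilde m\in\cH$ with $\{\tilde m,\tilde m\}=0$ and no linear terms. We put $d=\{\tilde m,-\}$, so that $(\cH,d)$ is, up to sign, the cyclic cochain complex of $A$. In the same way, the cyclic $\li$-structure of $\gl{N}{A}$ is an element $\tilde l_N$ of the BV algebra $\cO_N$ of formal functions on $\Sigma\gl{N}{A}$. Substituting matrices for the letters and taking traces defines an algebra map
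\[ \tau_N:\cO\longrightarrow\cO_N^{GL_N}. \]

\begin{theorem} \label{thm_LQT}
Give $\cO$ the BV structure with $\nu=N$. Then $\tau_N$ is a map of BV algebras, and $\tau_N(\tilde m)=\tilde l_N$. For $n\leq N$, it is a bijection from the terms with $n$ letters to the invariant polynomials of degree $n$.
\end{theorem}

The first assertion is the quantized LQT theorem \cite[Section 4]{GGHZ}. The second is the invariant theory of matrices on which the LQT theorem rests; see \cite{Pro} and \cite[Chapters 9 and 10]{Lod}.

\subsection{Three kinds of quantization}

For $S=\tilde m+\hbar\Phi$ with $\Phi$ even, we have $\hbar\Delta S+\frac12\{S,S\}=\hbar\,\QME(\Phi)$, where
\begin{equation} \label{eqn_QME}
\QME(\Phi):=\Delta\tilde m+\{\tilde m,\Phi\}+\hbar\Delta\Phi+\tfrac{\hbar}{2}\{\Phi,\Phi\}.
\end{equation}
We use the same notation at rank $N$, with $\tilde l_N$ in place of $\tilde m$. Terms of $\Phi$ that contain no letters do not affect \eqref{eqn_QME}, and we always discard them.

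\begin{defi} \label{def_quant}
A \emph{rational quantization} of $A$ is an action $\tilde m+\hbar\Phi$, with $\Phi\in\cO_{\gf(\nu)}[[\hbar]]$ even and $\QME(\Phi)=0$. A \emph{quantization} of $\gl{N}{A}$ is an action $\tilde l_N+\hbar\Phi$, with $\Phi\in\cO_N[[\hbar]]$ even and $\QME(\Phi)=0$. It is \emph{invariant} if $\Phi$ is $GL_N$-invariant.

A term $\hbar^jf$, where $f$ has $i$ letters, has \emph{order} $i+2j$. We say that $\gl{N}{A}$ is \emph{quantizable to order $n$} if $\QME(\Phi)$ has no terms of order at most $n$ for some even $\Phi\in\cO_N[[\hbar]]$. Two actions \emph{agree to order $n$} if their corrections $\Phi$ have the same terms of order at most $n$.
\end{defi}

The noncommutative theory of \cite{GGHZ} has a genus parameter $\gamma$ in place of $\hbar$. The \emph{level} of a monomial $\gamma^i\nu^jh_1\cdots h_k$, with $h_1,\ldots,h_k\in\cH$ and $j+k\geq 1$, is $2i+j+k-1$. A \emph{noncommutative quantization} is an even series $x$ in such monomials, with level zero part $\tilde m$, that satisfies
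\[ (\nabla+\gamma\delta)x+\tfrac12\{x,x\}=0. \]
A \emph{level $\ell$ quantization} is a solution modulo terms of level greater than $\ell$. Terms with $k=0$ again play no role.

Counting $\nu$ as a trace, $\nabla$ creates one trace, while $\delta$ and the bracket each remove one. Hence the injective map
\[ \gamma^i\nu^jh_1\cdots h_k\longmapsto\hbar^{2i+j+k-1}\nu^jh_1\cdots h_k \]
preserves brackets and carries $\nabla+\gamma\delta$ to $\hbar\Delta$. For $k\geq1$, its image is described exactly by conditions (P) and (G). So noncommutative quantizations are the rational quantizations that satisfy (P) and (G), and those of level $\ell$ are the corresponding solutions modulo $\hbar^{\ell+1}$.

\section{Quantization over the field of rational functions} \label{sec_rational}

In this section we prove Theorem \ref{thm_rational}. The first step is to replace the master equation by a linear equation.

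\subsection{The linear master equation}

Define an operator
\[ D\rho:=\hbar\Delta\rho+\{\tilde m,\rho\}+(\Delta\tilde m)\rho, \]
and define $D$ at rank $N$ by the same formula with $\tilde l_N$. Since the classical action has no linear terms, $D$ does not lower the order.

\begin{lemma} \label{lem_linear}
$\gl{N}{A}$ is quantizable to order $n$ if and only if there is an even, invariant $\rho\in\cO_N[[\hbar]]$, with constant term $1$, such that $D\rho$ has no terms of order at most $n$. Likewise, $A$ has a rational quantization if and only if $D\rho=0$ for some even $\rho\in\cO_{\gf(\nu)}[[\hbar]]$ with constant term $1$.
\end{lemma}

\begin{proof}
The identity $\Delta e^\Phi=(\Delta\Phi+\frac12\{\Phi,\Phi\})e^\Phi$ gives
\[ De^\Phi=\QME(\Phi)\,e^\Phi. \]
So we may pass between the two equations by $\rho=e^\Phi$ and $\Phi=\log\rho$.

It remains to arrange invariance. The terms of order at most $n$ form a finite-dimensional algebraic representation of $GL_N$, which is completely reducible. The projection onto the invariants commutes with $D$ and preserves the constant term.
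\end{proof}

\subsection{Interpolation in the rank}

\begin{proof}[Proof of Theorem \ref{thm_rational}]
Truncate $\cO_{\gf[\nu]}[[\hbar]]$ by discarding all terms of order greater than $n$. The result is a free $\gf[\nu]$-module of finite rank. On its even part, the conditions
\[ D\rho=0,\qquad\text{$\rho$ has constant term $1$} \]
form a finite inhomogeneous linear system with coefficients in $\gf[\nu]$. Let $X_n$ be its set of solutions over $\gf(\nu)$, and let $X_n(N)$ be its set of solutions over $\gf$ at $\nu=N$.

For $N\geq n$, Theorem \ref{thm_LQT} identifies $X_n(N)$ with the truncated invariant solutions at rank $N$. By Lemma \ref{lem_linear}, it is nonempty precisely when $\gl{N}{A}$ is quantizable to order $n$.

Gaussian elimination over $\gf(\nu)$ inverts only finitely many polynomials. Hence, for all but finitely many $N$,
\begin{equation} \label{eqn_specialize}
X_n(N)=\{\rho(N):\rho\in X_n\text{ is regular at }\nu=N\}.
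\end{equation}
It follows that (2) and (3) are both equivalent to the statement that every $X_n$ is nonempty.

By Lemma \ref{lem_linear}, (1) says that $\varprojlim X_n$ is nonempty. Suppose that every $X_n$ is nonempty. For fixed $n$, the images of the sets $X_{n'}$ in $X_n$ form a decreasing sequence of nonempty finite-dimensional affine spaces. They therefore stabilize at some $X_n^\infty$. The maps $X_{n+1}^\infty\to X_n^\infty$ are surjective, so every element of $X_n^\infty$ extends to $\varprojlim X_n$. This proves the equivalence.

We turn to the last assertion. It is vacuous if some $X_{n'}$ is empty. Otherwise, choose $n'\geq n$ such that $X_{n'}$ has image $X_n^\infty$. Take $N\geq n'$ so large that \eqref{eqn_specialize} holds for $n'$. An invariant quantization $\tilde l_N+\hbar\Phi$ defines a point $e^\Phi$ of $X_{n'}(N)$, and this is the value of some element of $X_{n'}$. The image of that element in $X_n$ extends to a full solution $\rho$. Then $\log\rho$ gives a rational quantization whose terms of order at most $n$ are regular at $\nu=N$ and specialize to those of $\Phi$.
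\end{proof}

\section{Two cyclic $\ai$-algebras and their quantizations} \label{sec_examples}

We now construct $\AI$ and $\AII$ and prove the existence statements of Theorem \ref{thm_main}.

\subsection{Cyclic structures from free differential graded algebras}

Let $F$ be the completed free algebra on a finite set of $\mathbb{Z}$-graded letters, which we call \emph{fields}. To each field $v$ adjoin an \emph{antifield} $v^*$ of degree $-1-|v|$, paired with $v$, and put $v^{**}=v$.

A continuous derivation $\xi$ of $F$ has a Hamiltonian
\[ h_\xi=\sum_{v\text{ a field}}\pm\big(v^*\,\xi(v)\big)\in\cH, \]
with signs chosen so that $\{h_\xi,-\}$ acts on the fields as $\xi$. We have $\{h_\xi,h_\eta\}=\pm h_{[\xi,\eta]}$. The cobracket $\nabla h_\xi$ is, up to sign, the divergence of $\xi$. It has a term $\pm(m)(m')$ for each occurrence $mvm'$ of a field $v$ in $\xi(v)$.

Suppose that $Q$ is a derivation of degree one with $Q^2=0$, and that $W\in F_\natural$ has degree zero and $QW=0$. Suppose also that $Q$ is at least quadratic and $W$ is at least cubic. Then
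\[ \tilde m=h_Q+W \]
satisfies $\{\tilde m,\tilde m\}=0$. It defines a minimal cyclic $\ai$-algebra with pairing of degree $-3$, whose dimension is twice the number of fields. For $W=0$ this is the associative form of the odd double used in \cite{BL}.

\subsection{Efimov's bimodule}

Consider the free differential graded algebras
\begin{align*}
B_1&=\gf\langle p,r\rangle, & &|p|=0,\quad |r|=-1, & &Qp=0,\quad Qr=p^2,\\
B_2&=\gf\langle q_1,\ldots,q_6\rangle, & &|q_k|=1, & &Qq_k=\textstyle\sum_{i+j=k}q_iq_j.
\end{align*}
We abbreviate $q_1$ to $q$. Give $p$, $r$ and $q_k$ the \emph{sizes} $1$, $2$ and $k$, so that $Q$ preserves size.

The construction below is that of \cite[Section 5]{Ef}, with one more generator $q_k$. The extra generator gives us control of all the higher traces, and so we include the proof.

\begin{lemma} \label{lem_sparse}
For $k\geq2$, the parts of size $(k,k)$ of the complexes $B_1\otimes B_2^{\mathrm{op}}$ and $B_{1\natural}\otimes B_{2\natural}$ have no cohomology in positive degrees.
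\end{lemma}

\begin{proof}
Each of $B_1$ and $B_2$ is dual to the reduced bar construction of an algebra $\Gamma=\gf\langle t\rangle/(t^n)$, where $t$ has size one. For $B_1$ we have $n=3$ and $|t|=1$. For $B_2$ we have $n=7$ and $|t|=0$.

Write $B$ for either algebra. In word length $i$, the cohomology of $B$ is dual to $\mathrm{Tor}^\Gamma_i(\gf,\gf)$. By the periodic resolution, this space has size $nj$ if $i=2j$, and size $nj+1$ if $i=2j+1$. The same space generates the $i$th term of the minimal bimodule resolution of $\Gamma$. Hence $HH_i(\Gamma)$ vanishes in all smaller sizes.

In word length $i\geq 1$, the cohomology of $B_\natural$ is dual to the reduced cyclic homology $\overline{HC}_{i-1}(\Gamma)$. In characteristic zero, Connes' periodicity operator vanishes on the part of positive size, by Goodwillie's theorem \cite{Goo}; see also \cite[Theorem 4.1.13]{Lod}. So $\overline{HC}_{i-1}(\Gamma)$ embeds in $HH_i(\Gamma)$.

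In all cases, therefore, a nonzero class of length $i$ and size $k\geq1$ satisfies $i\leq 1+2(k-1)/n$. Its degree is $i-k$ for $B_1$ and $i$ for $B_2$. By the K\"unneth theorem, a nonzero class of size $(k,k)$ has degree at most
\[ \Big(1+\tfrac{2(k-1)}{3}-k\Big)+\Big(1+\tfrac{2(k-1)}{7}\Big)=1-\tfrac{k-1}{21}. \]
For $k\geq 2$ this is less than one.
\end{proof}

\begin{prop} \label{prop_Theta}
There is a series $\Theta=\sum_{k\geq1}\Theta_k$, with $\Theta_k\in B_1\otimes B_2^{\mathrm{op}}$ of degree one and size $(k,k)$, such that
\[ \Theta_1=p\otimes q\qquad\text{and}\qquad Q\Theta=\Theta^2. \]
For $k\geq 2$, the image of $\Theta_k$ in $B_{1\natural}\otimes B_{2\natural}$ is a coboundary.
\end{prop}

\begin{proof}
Suppose that the $\Theta_j$ have been found for $j<k$. Then $\sum_{i+j=k}\Theta_i\Theta_j$ is a cocycle of degree two. By Lemma \ref{lem_sparse} it equals $Q\Theta_k$ for some $\Theta_k$.

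Since $\Theta$ is odd, $\Theta^2=\frac12[\Theta,\Theta]$ maps to zero in $B_{1\natural}\otimes B_{2\natural}$. So the image of $\Theta_k$ is a cocycle of degree one, and the lemma applies again.
\end{proof}

\subsection{The algebras} \label{sec_algebras}

From now on $p$ stands for the polynomial
\[ p=a_1^3+a_2^3+a_3^3+a_1a_2a_3-a_2a_3a_1 \]
in three new letters of degree zero. If $z$ is an even letter, $\Theta z$ denotes the series obtained from $\Theta$ by replacing each term $m\otimes m'$ with $mzm'$. We also put
\[ e=a_1a_2a_3,\qquad \alpha=b_3b_4\,q\,b_1b_2,\qquad \beta=b_1b_2b_3b_4. \]

The fields of $\AII$ are listed in the following table. Those of $\AI$ are the ones in the first six rows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
\text{field }v&\text{degree}&Q_0v&\text{weight}\\ \hline
c&1&&0\\
a_1,a_2,a_3&0&0&1/3\\
r&-1&p^2&2\\
q_k\ (1\leq k\leq6)&1&\sum_{i+j=k}q_iq_j&-k\\
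w_k\ (0\leq k\leq6)&1&\sum_{i+j=k}\left(q_iw_j+2^iw_jq_i\right)&-k\\
z&0&\Theta z&\zeta\\ \hline
b_1,b_2&0&0&1/4\\
b_3,b_4&0&0&0\\
y&0&\alpha&-1/2\\
s&-1&b_3b_4b_3b_4&0
\end{array}
\]
The number $\zeta$ is chosen so that the weights of the even fields and those of the odd fields have the same sum. Define
\[ Qc=c^2,\qquad Qv=Q_0v+[c,v]\quad(v\neq c). \]
The potential is $W=W_1+W_2$, where
\[ W_1=\pm(p)=\pm\sum_i(a_i^3),\qquad W_2=\begin{cases}0&\text{for }\AI,\\ (y\beta)-(s\,q\,b_1b_2b_1b_2)&\text{for }\AII.\end{cases} \]
The sign of $W_1$ will be fixed in a moment.

Let us check that $Q^2=0$ and $QW=0$. Consider the $14$-dimensional algebra
\[ \Lambda=\gf\langle\sx,\sw\rangle/(\sx^7,\ \sw^2,\ \sw\sx-2\sx\sw), \]
and the element $C=c+\sum q_k\sx^k+\sum w_k\sx^k\sw$. On the fields $c$, $q_k$ and $w_k$, the definition of $Q$ reads $QC=C^2$, so $Q^2$ vanishes on them. Next,
\[ Q_0^2z=(Q\Theta-\Theta^2)z=0. \]
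On the remaining fields $Q_0^2=0$ because $p$, $q$ and the $b_i$ are $Q_0$-closed. The terms involving $c$ do not affect this, since $Qc=c^2$. They act by zero on traces that do not contain $c$. Finally,
\[ Q(y\beta)=(b_3b_4\,q\,b_1b_2b_1b_2b_3b_4)=Q(s\,q\,b_1b_2b_1b_2), \]
so $QW=0$.

We thus obtain minimal cyclic $\ai$-algebras with $19$ and $25$ fields, concentrated in degrees $0$ to $3$. The letter $c$ occurs in $\tilde m$ only through $(c^*c^2)$ and the terms $(v^*[c,v])$. This says that the basis element dual to $c$ is, up to sign, a strict unit.

\subsection{The anomaly at one loop and its cancellation}

Put $\theta=(q)$. This is an odd cocycle, and $\theta^2=0$.

The terms $c^2$ and $[c,v]$ have divergence zero. The only field $v$ that occurs in $Q_0v$ is $z$. So $\nabla\tilde m$ is, up to sign, the image of $\Theta$ in $B_{1\natural}\otimes B_{2\natural}$. By Proposition \ref{prop_Theta}, we may choose the sign of $W_1$ so that
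\begin{equation} \label{eqn_oneloop}
\nabla\tilde m=\theta W_1+dR.
\end{equation}
Here $R$ has degree zero and is a sum of products $(m)(m')$, where $m\in B_1$ and $m'\in B_2$ have the same size $k\geq2$.

Let $E$ be the derivation that multiplies each field by its weight, and put $H=h_E$. The operator $\{H,-\}$ multiplies a monomial by its total weight, where $v^*$ has weight opposite to $v$. The elements $h_Q$, $W_2$, $R$ and $H$ have weight $0$, while $W_1$ has weight $1$ and $\theta$ has weight $-1$. Hence $dH=W_1$. Our choice of $\zeta$ gives $\nabla H=0$. Define
\[ T:=\theta H-R. \]
For even $f$, we have
\begin{equation} \label{eqn_adT}
\{T,f\}=-\theta\{H,f\}+\{\theta,f\}H-\{R,f\}.
\end{equation}

\begin{lemma} \label{lem_T}
If $\Psi$ is even, independent of $\hbar$, and satisfies $d\Psi=0$, then
\begin{equation} \label{eqn_reduced}
\QME(T+\Psi)=\hbar\Big(\theta+\Delta\Psi+\{T,\Psi\}+\tfrac12\{\Psi,\Psi\}\Big).
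\end{equation}
\end{lemma}

\begin{proof}
We have $dT=-\theta\,dH-dR=-\nabla\tilde m$ by \eqref{eqn_oneloop}. Since $R$ contains no antifields, $\Delta R=0$. Therefore
\[ \Delta T=-\theta\nabla H+\{\theta,H\}=-\{H,\theta\}=\theta. \]
Finally $\{T,T\}=0$. Indeed, in \eqref{eqn_adT} with $f=T$, the first two terms are multiples of $\theta^2$, and the third is a multiple of $\{H,R\}=0$.
\end{proof}

\subsection{Quantization at every rank}

It remains to cancel the term $\theta$ in \eqref{eqn_reduced}. The two algebras do so in different ways.

For $\AI$, let $Z=\pm(z^*z)$, with the sign for which $\nabla Z=\nu^2$. It generates the scaling of $z$, which preserves $\tilde m$, so $dZ=0$.

For $\AII$, let $\xi$ be the derivation that sends $y$ to $q$ and kills the other fields. Then $[Q,\xi]=0$ and
\[ \xi W=(q\beta)=(\alpha)=Q(y). \]
So $U:=(y)-h_\xi$ is a cocycle of degree zero. It has weight $-\frac12$, and
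\begin{equation} \label{eqn_U}
\Delta U=0,\qquad\{U,U\}=-2\theta,\qquad\{T,U\}=\tfrac12\theta U.
\end{equation}
The last identity follows from \eqref{eqn_adT}, since $U$ brackets to zero with $\theta$ and $R$.

\begin{prop} \label{prop_exist}
The following are rational quantizations of degree zero:
\begin{align*}
S&=\tilde m+\hbar\big(T+\nu^{-2}\,\theta Z\big)&&\text{for }\AI,\\
S&=\tilde m+\hbar\big(T+\log\phi(U)\big),\qquad\phi(U)=\sum_{k\geq0}\frac{k!}{(2k)!}\,U^{2k},&&\text{for }\AII.
\end{align*}
\end{prop}

\begin{proof}
Take $\Psi=\nu^{-2}\theta Z$. Then $\Delta\Psi=-\theta$ and $\{\Psi,\Psi\}=0$. Also $\{T,\Psi\}=0$, by \eqref{eqn_adT} and $\theta^2=0$. So \eqref{eqn_reduced} vanishes.

Now take $\Psi=\log\phi(U)$. By \eqref{eqn_U}, the right side of \eqref{eqn_reduced} is
\[ \hbar\,\theta\,\phi^{-1}\big(\phi+\tfrac12U\phi'-\phi''\big). \]
This vanishes because the coefficients $\phi_k=k!/(2k)!$ satisfy $(2k+2)(2k+1)\phi_{k+1}=(k+1)\phi_k$.
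\end{proof}

The first correction is a double trace with coefficients in $\gf+\gf\nu^{-2}$, so it satisfies (G). The second does not involve $\nu$. Both can be evaluated at every $N\geq1$, and $\tau_N$ then gives invariant quantizations of $\gl{N}{\AI}$ and $\gl{N}{\AII}$.

\section{Brackets and cobrackets of cyclic cocycles} \label{sec_cocycles}

To rule out other quantizations, we must show that $\theta$ cannot be cancelled in some unforeseen way. Throughout this section the algebra is $\AI$ or $\AII$, and statements that mention $y$, $s$ or the $b_i$ concern $\AII$ only.

For $u\in\cH$ and a word $\omega$, let $u[\omega]$ be the value of the cyclic cochain $u$ on the tensor dual to $\omega$. This is the coefficient of $(\omega)$ in $u$, multiplied by the order of the rotational symmetry of $\omega$. Our goal is the following.

\begin{prop} \label{prop_cocycles}
Let $u,u'\in\cH$ be cocycles.
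\begin{enumerate}
\item The coefficient of $\theta$ in $\{u,u'\}$ is $0$ for $\AI$, and is $-2\,u[y]\,u'[y]$ for $\AII$.
\item The coefficient of $(y)$ in $\{u,u'\}$ is $0$.
\item The coefficients of $(q)(y)$ and $(y)(y)$ in $\nabla u$ are $0$.
\end{enumerate}
\end{prop}

\subsection{Test words}

The monomials of $\tilde m$ are:
\begin{itemize}
\item $(a_i^3)$, and $(r^*m)$ for $m$ a monomial of $p^2$;
\item $(z^*m\,z\,m')$, for $m\otimes m'$ a monomial of $\Theta$;
\item $(q_{i+j}^*q_iq_j)$, $(w_{i+j}^*q_iw_j)$ and $(w_{i+j}^*w_jq_i)$;
\item $(c^*cc)$, and $(v^*cv)$ and $(v^*vc)$ for each field $v\neq c$;
\item $(y^*\alpha)$, $(y\beta)$, $(s^*b_3b_4b_3b_4)$ and $(s\,q\,b_1b_2b_1b_2)$.
\end{itemize}
None has exactly four letters. In the second family this would require $m\otimes m'=r\otimes q_2$, which has the wrong degree.

Say that a word $\sigma$ \emph{contracts to} a letter $v$ if $(v^*\sigma)$ is a monomial of $\tilde m$. An \emph{arc} of a cyclic word is a string of consecutive letters, possibly all of them. A \emph{contraction} of a cyclic word replaces one arc by a letter to which it contracts. By the formula for the bracket, a cocycle $u$ satisfies
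\begin{equation} \label{eqn_test}
0=(du)[\omega]=\sum_{\text{contractions }\omega\to\omega'}\kappa\,u[\omega'],
\end{equation}
where $\kappa\neq0$ is, up to sign, the value of $\tilde m$ on the monomial used. We refer to \eqref{eqn_test} as \emph{testing on} $\omega$. A word is \emph{null} if every cocycle vanishes on it.

Two observations make the contractions easy to list. First, the contractible words that contain some $b_i$ are of the following kinds.
\begin{itemize}
\item[(B1)] $cb_i$, $b_ic$, $b_i^*b_i$ and $b_ib_i^*$.
\item[(B2)] $\alpha$ and $\beta$, which contract to $y$ and $y^*$, and the words
\[ \sigma_1=b_2b_3b_4y,\qquad\sigma_2=b_3b_4yb_1,\qquad\sigma_3=b_4yb_1b_2,\qquad\sigma_4=yb_1b_2b_3, \]
where $\sigma_i$ contracts to $b_i^*$.
\item[(B3)] The five-letter arcs of $(y^*\alpha)$ that contain $y^*$. Each contains $y^*b_3$ or $b_2y^*$.
\item[(B4)] Words from the two monomials that contain $s$ or $s^*$. In each, some $b_i$ is repeated.
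\end{itemize}
Second, the only test words below that involve the monomials $(z^*mzm')$ are $ezq$, $qz^*e$ and $z^*ezq$. If deleting one letter from $(z^*mzm')$ leaves an arc of one of these, then $m$ or $m'$ survives intact, and so has size one. Thus only $\Theta_1=p\otimes q$ is relevant.

\begin{lemma} \label{lem_null}
In each of the following tables, the words in the second row are null.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccccccc}
\text{test word}&a_ia_i&a_ia_iq&ee&eeq&ezq&qz^*e&a_1a_1^*q&ccq&ccy\\ \hline
\text{null word}&a_i^*&a_i^*q&r&rq&z&z^*&c^*q&cq&cy
\end{array}
\]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
\text{test word}&w_0w_k^*&q\,w_{k-1}&q\,w_{k+1}^*\\ \hline
\text{null word}&q_k^*\ (k\geq1)&w_k\ (k\geq1)&w_k^*\ (k\leq5)
\end{array}
\]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
\text{test word}&\beta&b_3b_4b_3b_4&qb_1b_2b_1b_2&\sigma_i&\sigma_iq&\sigma_iy\\ \hline
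\text{null word}&y^*&s&s^*&b_i^*&b_i^*q&b_i^*y
\end{array}
\]
\end{lemma}

\begin{proof}
Every contraction of a test word produces the word beneath it. So we need only check that the coefficients in \eqref{eqn_test} do not cancel.

For $a_ia_i$, $ee$ and $b_3b_4b_3b_4$, the coefficients all have the same sign. Here we use that $(a_1a_2a_3)^2$ and $(a_2a_3a_1)^2$ both occur in $p^2$ with coefficient $1$. For $ccq$ and $ccy$ there are three coefficients, each $\pm1$. In the second table, the totals are $\pm1\pm2^k$, $\pm1\pm2$ and $\pm1\pm2$. Every other test word has exactly one contraction.
\end{proof}

\begin{lemma} \label{lem_derivation}
The words $q_k^*q$ for $1\leq k\leq6$, and the words $w_0^*q$, $w_6q$ and $y^*y$, are null.
\end{lemma}

\begin{proof}
Let $u$ be a cocycle. Since $\tilde m$ has no quartic terms, the quadratic part of $u$ is the Hamiltonian of a derivation $\partial$ of the algebra $(A,m_2)$. The basis elements dual to $c$, $q_k$ and $w_k$ span a copy of $\Lambda$, which is an algebra retract of $(A,m_2)$. Up to a nonzero factor, $u[v^*q]$ is the coordinate $v$ of $\partial\sx$.

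Apply $\partial$ to the relation $\sw\sx=2\sx\sw$, project to $\Lambda$, and take the coefficient of $\sx^k\sw$. The terms involving $\partial\sw$ cancel, leaving
\[ (2^k-2)\,q_k(\partial\sx)=0. \]
So $q_k^*q$ is null for $k\geq2$.

Next apply $\partial$ to $\sx^7=0$, which gives $\sum_{i=0}^6\sx^i(\partial\sx)\sx^{6-i}=0$. Taking the coefficient of $\sx^6\sw$ gives $127\,w_0(\partial\sx)=0$. Pairing with $\sw$ instead gives $127\,\langle\partial\sx,\sx^6\sw\rangle=0$. So $w_0^*q$ and $w_6q$ are null.

It remains to treat $q^*q$ and $y^*y$. Let $\lambda(v)=\pm u[v^*v]$ be the diagonal entry, at the letter $v$, of the linear part of the vector field $\{u,-\}$. Then $\lambda(v^*)=-\lambda(v)$. Consider the monomials
\[ (a_i^3),\qquad(z^*ezq),\qquad(y\beta),\qquad(y^*\alpha) \]
of $\tilde m$. In each of them, a contractible arc is the complement of a single letter $v$, and it contracts only to $v^*$. For $(z^*ezq)$, this holds because no other monomial of $p$ agrees with $e$ in two positions.

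Testing on such a monomial therefore says that the values of $\lambda$ on its letters sum to zero. The first monomial gives $\lambda(a_i)=0$, and the second then gives $\lambda(q)=0$. The last two give
\[ \lambda(y)+\sum_i\lambda(b_i)=0=-\lambda(y)+\lambda(q)+\sum_i\lambda(b_i), \]
so $\lambda(y)=0$.
\end{proof}

\subsection{The bracket}

For a letter $g$, the coefficient of $(g)$ in $\{u,u'\}$ is
\begin{equation} \label{eqn_linearbracket}
\sum_v\big(\pm u[v]\,u'[v^*g]\pm u'[v]\,u[v^*g]\big),
\end{equation}
where $v$ runs over all letters, both fields and antifields.

\begin{proof}[Proof of Proposition \ref{prop_cocycles}(1)]
Take $g=q$. By Lemmas \ref{lem_null} and \ref{lem_derivation}, for every letter $v\neq y$ at least one of $v$ and $v^*q$ is null. This settles $\AI$.

For $\AII$, test on $q\beta$. Its only contractible arcs are $\alpha$ and $\beta$, so $u[y^*q]=\pm u[y]$, with a sign independent of $u$. Hence \eqref{eqn_linearbracket} is a fixed multiple of $u[y]\,u'[y]$. Taking $u=u'=U$ and using \eqref{eqn_U} shows that the multiple is $-2$.
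\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_cocycles}(2)]
Take $g=y$. Suppose that $v^*$ is none of $c$, $y^*$, $b_i$, $b_i^*$. By (B1)--(B4), the only contractible arc of $(v^*\alpha)$ is $\alpha$. So $v^*y$ is null.

If $v^*=b_i$, then $v=b_i^*$ is null. In the remaining cases, $cy$, $b_i^*y$ and $y^*y$ are null by Lemmas \ref{lem_null} and \ref{lem_derivation}.
\end{proof}

\subsection{The cobracket}

\begin{proof}[Proof of Proposition \ref{prop_cocycles}(3)]
Let $g$ be $q$ or $y$. The coefficient of $(g)(y)$ in $\nabla u$ is a linear combination of the numbers
\[ u[g\,v\,y\,v^*], \]
as $v$ runs over all letters. We will change $u$ by a coboundary so that all of them vanish.

If $\eta\in\cH$ is cubic, then subtracting $d\eta$ from $u$ does not change the coefficient in question. Indeed,
\[ \nabla d\eta=-d\nabla\eta\pm\{\nabla\tilde m,\eta\}, \]
and every term on the right has more than two letters.

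Let $L$ be the set consisting of the letters $q_i$, $q_i^*$, $w_j$, $w_j^*$ and $c^*$. For a two-letter word $\omega$ in $L$, and cubic $\eta$, we have
\[ (d\eta)[\alpha\omega]=\pm\eta[y\omega],\qquad(d\eta)[yya_1a_1^*]=\pm\eta[yyc^*]. \]
The cyclic words $(y\omega)$ and $(yyc^*)$ are distinct and nonzero. We may therefore assume that $u$ vanishes on every $\alpha\omega$ and on $yya_1a_1^*$. The words $\alpha ya_1a_1^*$ and $\alpha a_1a_1^*y$ each have exactly two contractions, one of which gives $(yya_1a_1^*)$. Testing on them, we conclude that
\begin{equation} \label{eqn_normal}
u[\alpha\omega]=0\quad\text{if $\omega$ is $yc^*$, $c^*y$, or a two-letter word in $L$.}
\end{equation}

We now go through the possibilities for $v$.
\begin{itemize}
\item Suppose that $v\in\{c,c^*\}$. Test on the word obtained from $g\,v\,y\,v^*$ by doubling the letter $c$. It has three contractions. Each returns $g\,v\,y\,v^*$ with coefficient $\pm1$.
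\item Suppose that $v\in\{b_i,b_i^*\}$. Replace $b_i^*$ by $\sigma_i$, giving $g\,\sigma_i\,y\,b_i$ or $g\,b_i\,y\,\sigma_i$. By (B1)--(B4), the only contractible arc is $\sigma_i$.
\item Suppose that $v\in\{y,y^*\}$. Exactly one letter $y$ of the cyclic word is not adjacent to $y^*$. Replace it by $\alpha$. Apart from $\alpha$, the only contractible arcs are $yy^*$ and $y^*y$, which contract to $c^*$. The resulting words appear in \eqref{eqn_normal}.
\item For any other $v$, test on $g\,v\,\alpha\,v^*$. By (B1)--(B4), the only contractible arc that meets $\alpha$ is $\alpha$ itself. The arcs $gv$ and $v^*g$ can contract only if $g=q$ and $v,v^*\in L$. In that case they contract to letters of $L$, and the resulting words appear in \eqref{eqn_normal}. The arc $v^*gv$ does not contract, as $\tilde m$ has no quartic terms.
\end{itemize}
In every case \eqref{eqn_test} gives $u[g\,v\,y\,v^*]=0$.
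\end{proof}

\section{The obstruction at two loops} \label{sec_obstruction}

We can now complete the proof of the main theorem. The argument uses only the specialization at $\nu=0$, and only two coefficients of the master equation.

\begin{proof}[Proof of Theorem \ref{thm_main}]
The existence statements follow from Proposition \ref{prop_exist}. For the nonexistence statements, suppose that
\[ S=\tilde m+\hbar S_1+\hbar^2S_2 \]
has coefficients in $\gf[\nu]$ and solves the master equation modulo $\hbar^3$. Set $\nu=0$. Then $\nabla$ raises the number of traces by one, and $\delta$ lowers it by one. The bracket of terms with $k$ and $k'$ traces has $k+k'-1$ traces.

The equation at one loop says that $\Psi:=S_1-T$ is a cocycle. By Lemma \ref{lem_T}, the equation at two loops says that
\begin{equation} \label{eqn_twoloop}
\theta+\Delta\Psi+\{T,\Psi\}+\tfrac12\{\Psi,\Psi\}\quad\text{is a $d$-coboundary.}
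\end{equation}
Because the algebra is minimal, $d$ lengthens one of the traces in any monomial. So no coboundary contains $\theta$ or $\theta\,(y)(y)$.

Condition \eqref{eqn_twoloop} depends only on the cohomology class of $\Psi$. This is because $\Delta+\{S_1,-\}$ anticommutes with $d$, and the bracket of two coboundaries is a coboundary. Now the profinite complex $\cH$ splits as the sum of a space of cocycles and a contractible complex. Hence we may assume that each $k$-trace component of $\Psi$ is a convergent sum of products of $k$ homogeneous cocycles from $\cH$. A component that was zero remains zero.

\smallskip
\emph{The algebra $\AI$.} Consider the coefficient of $\theta$ in \eqref{eqn_twoloop}. The terms $\nabla\Psi$ and $\{T,\Psi\}$ have at least two traces. The single-trace parts of $\delta\Psi$ and $\{\Psi,\Psi\}$ are sums of brackets of cocycles from $\cH$, so they do not contain $\theta$, by Proposition \ref{prop_cocycles}(1). The coefficient is therefore $1$, a contradiction. This proves (1).

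\smallskip
\emph{The algebra $\AII$.} Suppose that $S$ also satisfies (G). Then $S_{1,1}$ is divisible by $\nu$, and $S_{1,k}=0$ for $k\geq3$. So at $\nu=0$ the cocycle $\Psi$ is a double trace,
\[ \Psi=\sum_iu_iu_i',\qquad du_i=du_i'=0. \]
Let $t=\sum_iu_i[y]\,u_i'[y]$ be the coefficient of $(y)(y)$ in $\Psi$.

The single-trace part of \eqref{eqn_twoloop} is $\theta+\sum_i\{u_i,u_i'\}$. By Proposition \ref{prop_cocycles}(1), its coefficient of $\theta$ gives
\begin{equation} \label{eqn_genusone}
1-2t=0.
\end{equation}

Now take the coefficient of $\theta\,(y)(y)$ in \eqref{eqn_twoloop}. There are three terms to consider.
\begin{itemize}
\item $\nabla\Psi$ contributes nothing, by Proposition \ref{prop_cocycles}(3).
\item $\{T,\Psi\}$ contributes $t$. Indeed, $(y)(y)$ has weight $-1$, so the first term of \eqref{eqn_adT} gives $t$. The second term contains the factor $H$, which has two letters. Each monomial of the third contains one of the two traces from a term of $R$, and such a trace is neither $\theta$ nor $(y)$.
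\item $\frac12\{\Psi,\Psi\}$ contributes $-4t^2$. Indeed, each $\{u_iu_i',u_ju_j'\}$ is a sum of four terms of the form $\pm\{u,u'\}u''u'''$. By Proposition \ref{prop_cocycles}(2), the bracket must supply the factor $\theta$. By Proposition \ref{prop_cocycles}(1), such a term contributes $-2\,u[y]\,u'[y]\,u''[y]\,u'''[y]$. No further sign arises, since this product vanishes unless all four cocycles are even.
\end{itemize}
We obtain
\begin{equation} \label{eqn_planar}
t-4t^2=0.
\end{equation}
Equations \eqref{eqn_genusone} and \eqref{eqn_planar} have no common solution. This proves (2).

By Section \ref{sec_BV}, a noncommutative quantization of level two is a solution modulo $\hbar^3$ that satisfies (P) and (G). So neither algebra has one.
\end{proof}

\begin{rem}
The mechanism for $\AII$ can be read off from the equation
\[ \phi''=\tfrac12U\phi'+\phi \]
in the proof of Proposition \ref{prop_exist}. A gauge theory may use any solution with $\phi(0)=1$ as the one-loop correction to its measure. The noncommutative theory allows at most two traces in $\log\phi$, so at $\nu=0$ it needs a Gaussian $\phi=e^{tU^2}$. Substituting this into the equation gives exactly \eqref{eqn_genusone} and \eqref{eqn_planar}.
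\end{rem}

\end{document}
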